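# An elementary proof of Lecouvey's theorem on double deformations of weight multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecouvey decomposed his $(p,q)$-weight multiplicities into branching polynomials and Lusztig $q$-analogues of a Levi subalgebra. Using Brylinski's theorem, he deduced that at $p=1$ they are the jump polynomials of a filtration, and hence have nonnegative coefficients. We prove the decomposition in one paragraph. We then prove the filtration statement in all types without quoting Brylinski's theorem or any positivity or vanishing theorem. The argument is an induction on tensor products, based on $\mathfrak{sl}_2$-theory and long exact sequences.

## 1. The theorem

Let $\mathfrak g$ be a complex simple Lie algebra with Cartan subalgebra $\mathfrak h$, positive roots $R_+$, simple roots $\alpha_i$ and Chevalley generators $e_i,f_i$ $(i\in I)$. Let $W$ be the Weyl group, $P$ the weight lattice, $P_+$ the dominant weights and $\rho$ the half sum of $R_+$. Write $V(\nu)$ for the simple module of highest weight $\nu\in P_+$.

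Fix $J\subseteq I$. The corresponding Levi subalgebra $\mathfrak l\supseteq\mathfrak h$ has positive roots $\overline R_+$, Weyl group $\overline W$, dominant weights $\overline P_+\subseteq P$ and simple modules $\overline V(\lambda)$.

Write $z^\kappa$ for formal exponentials. In $\mathbb Z[P][[p,q]]$ put
$$\Phi_p=\prod_{\alpha\in R_+\setminus\overline R_+}\frac1{1-pz^{-\alpha}},\qquad \Psi_q=\prod_{\alpha\in\overline R_+}\frac1{1-qz^{-\alpha}},$$
$$a_\kappa=\sum_{w\in W}\varepsilon(w)z^{w\kappa},\qquad \overline a_\kappa=\sum_{w\in\overline W}\varepsilon(w)z^{w\kappa}.$$
The polynomials of [Lec] are the coefficients
$$K_{\nu,\mu}(p,q)=[z^{\mu+\rho}]\,a_{\nu+\rho}\Phi_p\Psi_q,$$
$$b_{\nu,\lambda}(p)=[z^{\lambda+\rho}]\,a_{\nu+\rho}\Phi_p,\qquad \overline K_{\lambda,\mu}(q)=[z^{\mu+\rho}]\,\overline a_{\lambda+\rho}\Psi_q.$$
The last is Lusztig's $q$-analogue for $\mathfrak l$, because $\rho$ differs from the half sum of $\overline R_+$ by a $\overline W$-fixed vector.

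**Theorem** (Lecouvey). *Let $\nu\in P_+$.*

**(A)** *For every $\mu\in P$,*
$$K_{\nu,\mu}(p,q)=\sum_{\lambda\in\overline P_+}b_{\nu,\lambda}(p)\,\overline K_{\lambda,\mu}(q).$$

**(B)** *Let $\mu\in\overline P_+$, $e=\sum_{i\in J}e_i$ and $F_k=\{v\in V(\nu)_\mu: e^{k+1}v=0\}$. Then*
$$K_{\nu,\mu}(1,q)=\sum_{k\ge0}\dim(F_k/F_{k-1})\,q^k\ \in\ \mathbb N[q].$$

Part (A) is the main theorem, Theorem 3.1, of [Lec]. There the index is written $\lambda=\overline\lambda+\mu^\diamondsuit$, where $\mu=\overline\mu+\mu^\diamondsuit$ and $\mu^\diamondsuit\in P$ is $\overline W$-fixed. Translation by $\mu^\diamondsuit$ permutes $\overline P_+$, and $\overline K_{\lambda,\mu}=\overline K_{\overline\lambda,\overline\mu}$. So both forms stated there are (A). Part (B) is Theorem 3.2 of [Lec], and it contains the positivity conjectured by Lee [Lee].

### Previous proofs

Lecouvey proves (A) by splitting $W$ into cosets, convolving two partition functions, extending $\overline K$ to non-dominant highest weights, straightening and regrouping. He deduces (B) from (A) and Brylinski's theorem. That theorem is the case $J=I$ of (B), and it carries the whole difficulty of (B).

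Brylinski [Bry] reduced her theorem to a cohomology vanishing statement, which was available for regular weights and in classical types (see also [AJ]). The proofs known to me that cover all types and all dominant weights use one of the following:

- the Grauert–Riemenschneider theorem (Broer [Bro]);
- Frobenius splitting (Kumar–Lauritzen–Thomsen [KLT]);
- the geometric Satake equivalence (Ginzburg [Gin]);
- graded injectivity of a ring of differential operators (Joseph–Letzter–Zelikson [JLZ]);
- Nakano's identity and a curvature computation (Slofstra [Slo]).

Positivity of Lusztig's $q$-analogues also follows from affine Kazhdan–Lusztig theory [Lus, Kat]. For $\mathfrak{gl}_n$ inside a classical algebra of rank $n$, Choi, Kim and Lee [CKL] prove the positivity in (B) using Kirillov–Reshetikhin crystals.

### What is new

The statements are known, and the contribution is their proofs.

Section 2 replaces the computation for (A) by a single expansion in alternants, the device familiar from proofs of Weyl's character formula.

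Sections 3 and 4 prove (B) with none of the tools listed above and no case distinction by type. The new step is the inductive proof of Broer's vanishing theorem in Section 3, especially Lemma 3. I have not found this argument in the literature.

Three ingredients are borrowed, and all are proved here in the form needed. The rank-one technique of Lemma 1 goes back to Demazure [Dem], and its use for almost dominant weights appears in [Bro, KLT]. Generating representations from minuscule and quasi-minuscule ones is an idea used by Ngô and Polo [NP] on the affine Grassmannian. Section 4 is Brylinski's argument, in the Lie algebra form of [Slo].

## 2. Proof of (A)

For $i\in J$, the reflection $s_i$ permutes both $R_+\setminus\{\alpha_i\}$ and $\overline R_+\setminus\{\alpha_i\}$, so it fixes $\Phi_p$. Hence $a_{\nu+\rho}\Phi_p$ is $\overline W$-alternating. An alternating series is determined by its coefficients at the weights $\lambda+\rho$ with $\lambda\in\overline P_+$, since every weight is either conjugate to exactly one of these or fixed by a reflection in $\overline W$. Therefore
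$$a_{\nu+\rho}\Phi_p=\sum_{\lambda\in\overline P_+}b_{\nu,\lambda}(p)\,\overline a_{\lambda+\rho},$$
and the sum is finite in each degree in $p$. Multiply by $\Psi_q$ and take the coefficient of $z^{\mu+\rho}$. ∎

## 3. A vanishing theorem by induction on tensor products

In this section and the next, *root*, *dominant* and the order $\le$ refer to $\mathfrak l$. A *module* is a finite-dimensional $\mathfrak l$-module that is a sum of weight spaces with weights in $P$. Modules are completely reducible. Put $\mathfrak n=\bigoplus_{\alpha\in\overline R_+}\mathfrak g_\alpha$ and $\mathfrak b=\mathfrak h\oplus\mathfrak n$.

### 3.1. Standard facts

Call a root *short* if it has minimal length in its irreducible component. In a simply laced component every root is short. We use three textbook facts.

**(F1)** The support of a root is connected in the Dynkin diagram. If $\gamma$ is short and $\beta\ne\pm\gamma$ is a root, then $|\langle\gamma,\beta^\vee\rangle|\le1$. If $\theta$ is a dominant short root, then the nonzero weights of $\overline V(\theta)$ are the short roots of its component.

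**(F2)** Let $h$ be the half sum of the positive coroots, so that $\alpha_i(h)=1$ for $i\in J$. If $2h=\sum r_i\alpha_i^\vee$, then $(e,\,2h,\,\sum r_if_i)$ is an $\mathfrak{sl}_2$-triple. Hence, in any module and for any $k\geq1$, the element $e$ maps the $(k-1)$-eigenspace of $h$ onto the $k$-eigenspace.

**(F3)** If $U$ is a faithful self-dual representation of a complex reductive group, then every irreducible representation occurs in a tensor power of $U$. This holds because the matrix coefficients of $U$ generate the coordinate ring of the group.

### 3.2. The complex

For a $\mathfrak b$-module $V$, let
$$C(V)=\Lambda\mathfrak n^*\otimes S\mathfrak n^*\otimes V$$
be the Chevalley–Eilenberg complex of $\mathfrak n$ with coefficients in $S\mathfrak n^*\otimes V$. Its differential $d$ preserves the weight and the polynomial degree. Write $H^j(V)_\kappa$ for its cohomology in degree $j$ and weight $\kappa$. By the Leibniz rule, the ring $H(\mathbb C)$ acts on $H(V)$.

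Call a module $V$ *good* if $H^{>0}(V)_\mu=0$ for every dominant $\mu$. The following is the Lie algebra form of Broer's theorem.

**Proposition.** *Every module is good.*

We need a few explicit cocycles. For $i\in J$, take the linear form on $\mathfrak n$ equal to $1$ on $e_i$ and to $0$ on the other root spaces. Denote its two copies by $x_i\in S^1\mathfrak n^*$ and $\xi_i\in\Lambda^1\mathfrak n^*$. Both are cocycles of weight $-\alpha_i$, since the form kills $[\mathfrak n,\mathfrak n]$. For $\beta=\sum m_i\alpha_i$ with $m_i\in\mathbb N$, put $x^\beta=\prod x_i^{m_i}$.

If $i,j$ are adjacent and $y\in S^1\mathfrak n^*$ is the coordinate of the root vector $[e_i,e_j]$, then $dy=x_i\xi_j-x_j\xi_i$. A positive root $\gamma$ has connected support, so the class
$$c_\gamma=[\,x^{\gamma-\alpha_i}\xi_i\,]\in H^1(\mathbb C)_{-\gamma}\tag{1}$$
is the same for every $i$ in the support of $\gamma$.

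### 3.3. Rank one

**Lemma 1.** *Let $V$ be a module, $H=H(V)$, $i\in J$ and $\alpha=\alpha_i$.*

(a) *If $\langle\kappa,\alpha^\vee\rangle=-1$, then $H_\kappa=x_iH_{\kappa+\alpha}$.*

(b) *If $\langle\mu,\alpha^\vee\rangle=0$ and $H^{>0}_\mu=H^{>0}_{\mu+\alpha}=0$, then $H^{>0}_{\mu-\alpha}=\xi_iH^0_\mu$.*

*Proof.* Let $\mathfrak u=\ker x_i$, an ideal of $\mathfrak n$. Put
$$X=H(\mathfrak n,S\mathfrak u^*\otimes V),\qquad Y=H(\mathfrak u,S\mathfrak u^*\otimes V).$$
The copy of $\mathfrak{sl}_2$ attached to $\alpha$ normalizes $\mathfrak u$. So $Y$ is a sum of finite-dimensional $\mathfrak{sl}_2$-modules.

Setting first $x_i=0$ and then $\xi_i=0$ in the complex gives two long exact sequences:
$$\cdots\to H^j_{\kappa+\alpha}\xrightarrow{x_i}H^j_\kappa\xrightarrow{\ r\ }X^j_\kappa\to H^{j+1}_{\kappa+\alpha}\to\cdots,\tag{2}$$
$$\cdots\to Y^{j-1}_\kappa\xrightarrow{e_i}Y^{j-1}_{\kappa+\alpha}\xrightarrow{\xi_i}X^j_\kappa\to Y^j_\kappa\xrightarrow{e_i}Y^j_{\kappa+\alpha}\to\cdots.\tag{3}$$
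The connecting map in (3) is $e_i$ because $d(f+\xi_ig)=d_{\mathfrak u}f+\xi_i(e_if-d_{\mathfrak u}g)$ for $\mathfrak u$-cochains $f,g$.

(a) By $\mathfrak{sl}_2$-theory, $e_i:Y_\kappa\to Y_{\kappa+\alpha}$ is bijective. So $X_\kappa=0$ by (3), and (2) gives the claim.

(b) By $\mathfrak{sl}_2$-theory, $e_i$ is injective on $Y_{\mu-\alpha}$, and
$$Y_\mu=e_iY_{\mu-\alpha}\oplus\ker(e_i|_{Y_\mu}).$$
By (3) at $\kappa=\mu-\alpha$, the map $\xi_i:Y_\mu\to X_{\mu-\alpha}$ is onto and kills the first summand. By (3) at $\kappa=\mu$, the second summand is the image of $X_\mu$. Hence $X_{\mu-\alpha}=\xi_iX_\mu$.

Now use the vanishing hypotheses in (2). At $\kappa=\mu$ they give $X_\mu=r(H^0_\mu)$, so $X_{\mu-\alpha}=r(\xi_iH^0_\mu)$. At $\kappa=\mu-\alpha$ they show that $r$ is injective on $H^{>0}_{\mu-\alpha}$. The claim follows. ∎

**Lemma 2.** *Let $V$ be good and $H=H(V)$. If $\mu$ is dominant and $\gamma$ is a short positive root, then*
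$$H^{>0}_{\mu+\gamma}=0\qquad\text{and}\qquad H^{>0}_{\mu-\gamma}=c_\gamma H^0_\mu.$$

*Proof.* Call $\kappa\in P$ *almost dominant* if $\langle\kappa,\beta^\vee\rangle\ge-1$ for all positive roots $\beta$. We claim that $H^{>0}_\kappa=0$ for such $\kappa$.

If $\kappa$ is not dominant, then $\langle\kappa,\alpha_i^\vee\rangle=-1$ for some $i$, and $H_\kappa=x_iH_{s_i\kappa}$ by Lemma 1(a). The weight $s_i\kappa=\kappa+\alpha_i$ is again almost dominant, since $s_i$ permutes the positive roots other than $\alpha_i$. After finitely many such steps we reach a dominant weight, which proves the claim.

By (F1), $\mu+\gamma$ is almost dominant, which gives the first assertion. If $\langle\mu,\gamma^\vee\rangle>0$, then $\mu-\gamma$ is almost dominant too, and both sides of the second assertion vanish.

Otherwise $\mu$ is orthogonal to every simple root in the support of $\gamma$, and we induct on the height of $\gamma$. If $\gamma$ is simple, apply Lemma 1(b). If not, choose $i$ in the support with $\langle\gamma,\alpha_i^\vee\rangle>0$. This number is $1$ by (F1). So $\gamma'=s_i\gamma=\gamma-\alpha_i$ is a short positive root, and $\langle\mu-\gamma,\alpha_i^\vee\rangle=-1$. Lemma 1(a), induction and (1) give
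$$H^{>0}_{\mu-\gamma}=x_iH^{>0}_{\mu-\gamma'}=x_ic_{\gamma'}H^0_\mu=c_\gamma H^0_\mu.\qquad∎$$

### 3.4. The inductive step

**Lemma 3.** *If $V$ is good and every nonzero weight of the module $U$ is a short root, then $U\otimes V$ is good.*

*Proof.* Fix a dominant $\mu$, and put $D=C(U\otimes V)_\mu$ and $H=H(V)$. Let $U(k)$ be the $k$-eigenspace of $h$. The $\mathfrak b$-submodules $\bigoplus_{m\ge k}U(m)$ define a finite decreasing filtration of $D$ by subcomplexes $D_k$. Since $\mathfrak n$ acts trivially on the successive quotients of $U$,
$$H(D_k/D_{k+1})=\bigoplus_{\gamma(h)=k}U_\gamma\otimes H_{\mu-\gamma}.$$

It suffices to show that every class of positive degree here is represented by an element of $D_k\cap dD$. Then any cocycle of positive degree in $D_k$ is cohomologous in $D$ to one in $D_{k+1}$, and so eventually to zero.

For $k\le0$ there are no nonzero classes of positive degree, by Lemma 2 and because $V$ is good.

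Let $k\ge1$. For $\sigma\in H^0_\mu$, define a linear map $\phi_\sigma$ on $U(k)$ by
$$\phi_\sigma(u)=u\otimes c_\gamma\sigma\qquad(u\in U_\gamma).$$
By Lemma 2, the images of these maps span the classes of positive degree. By (F2), $U(k)=eU(k-1)$. So we need only treat $\phi_\sigma(ev)$, where $v\in U(k-1)$ is a weight vector, say of weight $\beta$.

Since $k\ge1$, the weight $\beta$ is zero or a positive root. Thus $v\otimes x^\beta\sigma$ is a $0$-cochain in $D$. As $x^\beta\sigma$ is a cocycle,
$$d(v\otimes x^\beta\sigma)\equiv\sum_{i\in J}e_iv\otimes \xi_ix^\beta\sigma\pmod{D_{k+1}}.$$
Whenever $e_iv\ne0$, the weight $\beta+\alpha_i$ is a positive root, and $[\xi_ix^\beta]=c_{\beta+\alpha_i}$ by (1). So this coboundary lies in $D_k$ and represents $\sum_i\phi_\sigma(e_iv)=\phi_\sigma(ev)$. ∎

### 3.5. Proof of the Proposition

Direct sums and direct summands of good modules are good. So it suffices to treat $\overline V(\lambda)$.

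Choose a minimal dominant weight $\lambda_0\le\lambda$, and put $V_0=\overline V(\lambda_0)$. All weights of $C^{>0}(V_0)$ are strictly below $\lambda_0$, so none is dominant. Thus $V_0$ is good.

Let $U=\bigoplus_\theta\overline V(\theta)$, summed over the dominant short roots, one for each component. By (F1) and Lemma 3, every $U^{\otimes m}\otimes V_0$ is good.

The adjoint group of $\mathfrak l$ is a product of simple groups with trivial centre, and $U$ is a faithful self-dual representation of it. The module $\overline V(\lambda)\otimes V_0^*$ is also a representation of this group, since its weights lie in the root lattice. By (F3), for some $m$,
$$\operatorname{Hom}_{\mathfrak l}\big(U^{\otimes m}\otimes V_0,\overline V(\lambda)\big)=\operatorname{Hom}_{\mathfrak l}\big(U^{\otimes m},\overline V(\lambda)\otimes V_0^*\big)\neq0.$$
So $\overline V(\lambda)$ is a summand of a good module. ∎

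## 4. Proof of (B)

For a module $V$ and a dominant weight $\mu$, put
$$\chi_\mu(V)=[z^\mu]\ \operatorname{ch}V\prod_{\alpha\in\overline R_+}\frac{1-z^{-\alpha}}{1-qz^{-\alpha}}.$$
Weyl's formula $a_{\nu+\rho}=z^\rho\operatorname{ch}V(\nu)\prod_{\alpha\in R_+}(1-z^{-\alpha})$ gives $K_{\nu,\mu}(1,q)=\chi_\mu(V(\nu))$. So it suffices to prove, for every module $V$, that
$$\chi_\mu(V)=\sum_{k\ge0}\dim(F_k/F_{k-1})\,q^k,\qquad F_k=V_\mu\cap\ker e^{k+1}.\tag{4}$$

The coefficient of $q^k$ in $\chi_\mu(V)$ is the Euler characteristic of the complex $(\Lambda\mathfrak n^*\otimes S^k\mathfrak n^*\otimes V)_\mu$. By the Proposition, it equals $\dim H^0(\mathfrak n,S^k\mathfrak n^*\otimes V)_\mu$.

Let $B=TN$ be the connected subgroup with Lie algebra $\mathfrak b=\mathfrak h\oplus\mathfrak n$ in the simply connected group of $\mathfrak g$. Its adjoint action preserves the affine space $h+\mathfrak n$. Let $\mathcal O_k$ be the space of polynomial functions of degree at most $k$ on $h+\mathfrak n$. Then $\mathcal O_k/\mathcal O_{k-1}=S^k\mathfrak n^*$ as $B$-modules.

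The Proposition and induction on $k$ give $H^1(\mathfrak n,\mathcal O_k\otimes V)_\mu=0$. Hence the spaces $E_k=H^0(\mathfrak n,\mathcal O_k\otimes V)_\mu$ satisfy
$$E_k/E_{k-1}\cong H^0(\mathfrak n,S^k\mathfrak n^*\otimes V)_\mu.$$
It remains to show that $E_k\cong F_k$.

The union $E=\bigcup_k E_k$ consists of the polynomial maps $f:h+\mathfrak n\to V$ with
$$f(g\cdot y)=\mu(g)^{-1}g\,f(y)\qquad(g\in B).\tag{5}$$
The map $n\mapsto n\cdot h$ is an isomorphism of varieties $N\to h+\mathfrak n$: in exponential coordinates it is triangular with respect to height, with nonzero diagonal entries $-\alpha(h)$. So $f\mapsto v=f(h)$ is an isomorphism $E\to V_\mu$, whose inverse is given by $f(n\cdot h)=nv$. In particular,
$$f(h-te)=\exp(te)\,v\qquad(t\in\mathbb C).$$

If $f\neq0$, its top homogeneous part is a nonzero map $\mathfrak n\to V$ that also satisfies (5). The orbit $B\cdot e$ is dense in $\mathfrak n$, because $[\mathfrak b,e]=\mathfrak n$ by (F2). So the top part does not vanish at $e$. Therefore $\deg f$ equals the degree in $t$ of $\exp(te)v$. Thus $f\in E_k$ exactly when $e^{k+1}v=0$. This proves (4), and hence (B). ∎

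## 5. Two remarks

**Lee's positivity needs only Lemma 1(a).** Let $\mathfrak l=\mathfrak{gl}_n\subset\mathfrak{sp}_{2n}$, and take $U=\mathbb C^n$, with weights $\varepsilon_j$. For dominant $\mu$, each $\mu-\varepsilon_j$ is almost dominant. So if $V$ is good, the quotients $D_k/D_{k+1}$, formed as in Lemma 3, have no higher cohomology at all, and $U\otimes V$ is good. The modules $\det^r$ are good by minimality, as in §3.5, and every simple module is a summand of some $U^{\otimes m}\otimes\det^r$. Taking Euler characteristics gives $K_{\nu,\mu}(1,q)\in\mathbb N[q]$.

**The stable polynomials of [Lec, §5].** Let $\delta\in P_+$ have stabilizer $\overline W$. For $w\notin\overline W$, the weight $\delta-w\delta$ is a nonzero sum of elements of $R_+$. So for large $m$, only the elements of $\overline W$ contribute to $K_{\nu+m\delta,\mu+m\delta}(p,q)$. Put $\mathfrak m=\bigoplus_{\alpha\in R_+\setminus\overline R_+}\mathfrak g_{-\alpha}$. For $\mu\in\overline P_+$ and large $m$, Weyl's formula for $\mathfrak l$ gives
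$$K_{\nu+m\delta,\mu+m\delta}(p,q)=[z^{\mu+\rho}]\,\overline a_{\nu+\rho}\Phi_p\Psi_q=\sum_{j\ge0}p^j\,\chi_\mu\big(\overline V(\nu)\otimes S^j\mathfrak m\big).$$
By (4), this lies in $\mathbb N[p,q]$ for every $J$.
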